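\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\red}{\rightarrow}
\newcommand{\reds}{\twoheadrightarrow}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\val}{\mathsf{v}}
\newcommand{\wk}{\mathsf{w}}
\newcommand{\lm}{\mathsf{lm}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\need}{\mathsf{need}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\cell}{\mathsf{cell}}
\newcommand{\dup}{\mathsf{dup}}
\newcommand{\ctx}[1]{\mathtt{#1}}
\newcommand{\plug}[2]{\ctx{#1}\langle #2\rangle}
\newcommand{\wplug}[2]{\ctx{#1}\langle\!\langle #2\rangle\!\rangle}
\newcommand{\es}[2]{[#1\backslash #2]}
\newcommand{\chain}[1]{\lceil #1\rceil_k}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}

\title{Neededness, Optimality and the Worth of Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine how closely a computable strategy can approach the shortest
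$\beta$-reductions. For every computable, non-decreasing and unbounded $g$,
some computable \emph{needed} strategy takes at most $g(n)\cdot n$ steps
whenever $n$ steps suffice, and no computable strategy achieves a constant
factor. Another computable strategy, using no sharing, matches call-by-need up
to an additive term $g(n)$. For streams the situation is reversed: there is a
term whose first $k$ cells cost $O(k^2)$ steps by need, while every
$\beta$-reduction, computable or not, infinitely often takes $2^k/k^2$ steps
to produce them. Hence no grammar of evaluation contexts for the pure
$\lambda$-calculus comes within a polynomial of call-by-need.
\end{abstract}

\section{Introduction}

A redex is \emph{needed} if no reduction can reach a result without
contracting it or one of its residuals~\cite{BKKS87}. Neededness describes
exactly the work that cannot be avoided, but it is undecidable. Lazy languages
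rely instead on \emph{call-by-need}~\cite{Wadsworth71}, which evaluates an
argument when it is demanded and shares the outcome. Kesner, R\'ios and
Viso~\cite{KRV18} connected the two notions by proving that call-by-need and
weak-head needed reduction induce the same observational equivalence. Their
theorem concerns termination, and it holds for call-by-name as well. The reason
for studying either notion, however, is to save steps. This raises two
questions. How many steps are lost by requiring a needed strategy to be
computable? And can a good choice of redexes replace sharing?

The known answers are negative. Barendregt, Bergstra, Klop and Volken showed
that no computable strategy always follows a shortest
reduction~\cite{BBKV76}, \cite[Sec.~13.5]{Barendregt84}, and L\'evy's theory of
optimality~\cite{Levy80} accordingly counts shared steps. For a weak
$\lambda$-calculus, Balabonski~\cite{Balabonski13} proved that call-by-need is
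exactly as long as the shortest reduction without sharing, and that the latter
is again not computable. Both impossibility results concern \emph{exact}
optimality. Shortest reductions can be computed in restricted settings, such as
developments~\cite{Sorensen07} and affine terms~\cite{DV18}. For arbitrary
terms, the usual normalising strategies can be exponentially longer than
necessary, and we know of no earlier computable strategy that avoids this.

Our first result settles the question of approximation. Let $g$ be computable
and non-decreasing. There is a computable strategy that takes at most
$g(n)\cdot n$ steps on every term whose shortest reduction has length $n$
\emph{if and only if $g$ is unbounded} (Thm.~\ref{thm:exact}). Thus $g$ may be
the inverse Ackermann function, but not a constant. The strategy contracts only
needed redexes, and it is a function of the current term alone. Achieving a
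constant factor turns out to be exactly as hard, in terms of Turing degrees, as
being optimal. All this holds for normal forms, head normal forms and weak-head
normal forms alike.

Our second result is that sharing saves almost no steps on a terminating
program. For every unbounded $g$ as above, a computable strategy of the pure
calculus takes at most $n+g(n)$ steps whenever call-by-need takes $n$
(Thm.~\ref{thm:additive}). Both strategies search far ahead, so these are
bounds on the length of reductions and not on the time spent choosing redexes.

Our third result shows where sharing cannot be replaced, whatever time is spent
choosing. A lazy program may be observed repeatedly, as when the cells of a
stream are requested one after another. We exhibit a stream whose first $k$
cells cost $O(k^2)$ steps by need, and such that \emph{every} $\beta$-reduction
producing it takes $2^k/k^2$ steps for infinitely many $k$
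(Thm.~\ref{thm:stream}). The reduction may go under abstractions and may
consult any oracle. Each finite prefix of the stream has a short reduction, but
no reduction is short for all prefixes. Biernacka, Charatonik and Drab recently
remarked that call-by-need has never been expressed by restricting the contexts
of plain $\beta$-contraction, and that this seems hard to
do~\cite[Sec.~2.2]{BCD26}. We deduce that it is impossible, even up to a
polynomial (Cor.~\ref{cor:grammar}).

Three ingredients come from earlier work. Searching ahead by an amount fixed by
the size of the term, and detecting cycles among small terms, is a technique
used to obtain effective normalising or cofinal
strategies~\cite{Kennaway89,AM96,Statman97}. Programs that halt late by
self-reference are standard in abstract complexity theory~\cite{Blum67}. Our
way of counting call-by-need steps adapts the clairvoyant semantics of Hackett
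and Hutton~\cite{HH19}.

\emph{Structure of the paper}: Sec.~\ref{sec:prelim} fixes notation, and
Sec.~\ref{sec:towards} collects lemmas on shortest reductions.
Sec.~\ref{sec:optimal} characterises the factors that computable strategies
achieve. Sec.~\ref{sec:need} matches call-by-need without sharing, and
Sec.~\ref{sec:streams} proves the lower bound for streams.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Results, Strategies and Distances}

Terms are given by $t,u ::= x \mid t\,u \mid \lambda x.t$ and are taken up to
$\alpha$-conversion. The size $|t|$ is the number of nodes of $t$. We write
$t\{x/u\}$ for substitution, $\red$ for a $\beta$-step at any occurrence,
$\red^n$ for $n$ steps and $\reds$ for any number of steps. We put
$I=\lambda x.x$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$, and $t\,I^k$ is $t$
applied to $k$ copies of $I$. Turing's fixed point combinator is $\Theta=A\,A$,
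where $A=\lambda a.\lambda f.f\,(a\,a\,f)$.

Let $\Res$ be one of three sets, whose elements we call \defn{results}: the
normal forms, the head normal forms, or the weak-head normal forms
($\lambda x.t$ and $x\,t_1\cdots t_m$). Each is closed under reduction. The
\defn{distance} $\dist(t)$ is the least length of a reduction from $t$ to a
result, and $\infty$ if there is none. The relation $\dist(t)\le n$ is
decidable, since a term has finitely many redexes. A \defn{strategy} $F$ maps
each term outside $\Res$ to one of its redex occurrences. We write $\len_F(t)$
for the number of steps that $F$ takes from $t$ to the first result.

A term \defn{converges} if it has a weak-head normal form, and
\defn{diverges} otherwise. Convergence is invariant under $=_\beta$, and
$t\,u$ diverges if $t$ does. For closed $t$, let $\val(t)$ be the least length
of a reduction from $t$ to an abstraction. Closed results are abstractions, so
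$\val(t)\le\dist(t)$ for all three choices of $\Res$.

A \defn{gauge} is a computable non-decreasing function
$g:\mathbb{N}\to\mathbb{N}\setminus\{0\}$. Let $c(s)$ be the number of terms of
size at most $s$ with no free variable other than a fixed variable $z$.

\subsection{Leftmost and Needed Redexes}

A reduction \defn{uses} a redex if it contracts that redex or one of its
residuals. A redex of $t$ is \defn{needed} if every reduction from $t$ to a
result uses it. A strategy is needed if it selects only needed redexes. Besides
confluence, we use the following facts. The first is
from~\cite[Sec.~3]{KRV18}, and the others follow from
standardisation~\cite{Barendregt84}.
\begin{enumerate}
\item[(F1)] If $t\notin\Res$, its leftmost redex is needed. Along a reduction
that does not use it, this redex stays leftmost and keeps its occurrence.
\item[(F2)] If $\dist(t)$ is finite, so is the number $\lm(t)$ of leftmost
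steps from $t$ to the first result.
\item[(F3)] If $t\reds v$, where $v$ is an abstraction or a variable, then
weak-head reduction of $t$ ends in an abstraction or variable that reduces
to~$v$.
\end{enumerate}

\subsection{The Call-by-Need Calculus}

We use the calculus of~\cite{ABM14}, as does~\cite{KRV18}. Terms may also
contain explicit substitutions $t\es{x}{u}$, and $v$ ranges over abstractions.
List contexts and need contexts are
\[
\ctx L ::= \Box \mid \ctx L\es{x}{t}
\qquad\quad
\ctx M,\ctx N ::= \Box \mid \ctx N\,t \mid \ctx N\es{x}{t}
  \mid \wplug{N}{x}\es{x}{\ctx M},
\]
where $\wplug{N}{u}$ denotes plugging without capture. Evaluation is the
closure under need contexts of
\[
\plug{L}{\lambda x.t}\,u \mapsto_{\mathtt{dB}} \plug{L}{t\es{x}{u}}
\qquad
\wplug{N}{x}\es{x}{\plug{L}{v}} \mapsto_{\mathtt{lsv}}
  \plug{L}{\wplug{N}{v}\es{x}{v}}.
\]
The evaluation of a closed pure term $t$ is deterministic, and it ends in an
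answer $\plug{L}{v}$ iff $t$ converges~\cite{ABM14,Kesner16}. In that case
$\need(t)$ denotes the number of its $\mathtt{dB}$ steps, which are its
$\beta$-steps.

\section{Towards Shortest Reductions}
\label{sec:towards}

This section shows that steps which decrease the distance are needed, bounds
the harm done by a leftmost step, and gives a tool for lower bounds.

\subsection{Shortening Steps are Needed}

Fix a variable $\bot$ that is never bound and does not occur in the terms under
study. Let $\preceq$ be the least reflexive relation compatible with
abstraction and application such that $\bot\preceq t$ for every $t$. Define
$\sqsubseteq$ in the same way, from $\bot\,a_1\cdots a_m\sqsubseteq t$ for all
$m\ge0$. Both relations are preserved by substituting related terms for a
variable other than~$\bot$. The next lemma is folklore.

\begin{lemma}\label{lem:shortening}
If contracting $\mathsf r$ takes $t$ to $t'$ and $\dist(t')<\dist(t)$, then
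$\mathsf r$ is needed.
\end{lemma}

\begin{proof}
Call a result \emph{proper} if it is not of the form $\bot\,\vec a$ (for
weak-head normal forms), if its head variable is not $\bot$ (for head normal
forms), or if it does not contain $\bot$ (for normal forms). Proper results are
closed under reduction. Inspection of the definitions gives the following, for
$s$ free of $\bot$.
\begin{enumerate}
\item If $a\preceq s$ and $a\red a'$, then $s\red s'$ for some $s'$ with
$a'\preceq s'$. If $a\preceq s$ and $a$ is a proper result, then $s$ is a
result.
\item If $a\sqsubseteq s$ and $s\red s'$, then $a\sqsubseteq s'$ or
$a\red a'\sqsubseteq s'$. Indeed, either the redex is present in $a$, or it is
covered by a subterm of $a$ headed by $\bot$.
\item If $a\sqsubseteq s\in\Res$, then either $a$ is a proper result or no
reduct of $a$ is one.
\end{enumerate}
Suppose that some reduction from $t$ to a result does not use $\mathsf r$. Let
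$a$ be $t$ with $\bot$ at $\mathsf r$. Replace the outermost residuals of
$\mathsf r$ by $\bot$ throughout that reduction, and omit the steps inside
them. Since residuals are redexes, this gives a reduction from $a$ to a proper
result.

Now $a\sqsubseteq t'$. By~(2), $a$ reduces in at most $\dist(t')$ steps to some
$a'\sqsubseteq s\in\Res$. By confluence $a'$ reduces to a proper result, so it
is one by~(3). As $a\preceq t$, (1) gives $\dist(t)\le\dist(t')$, a
contradiction. \qed
\end{proof}

\subsection{The Cost of a Leftmost Step}

For normal forms, the following lemma can be found in~\cite{DV18}.

\begin{lemma}\label{lem:lm}
If $t\reds t'$, then $\lm(t')\le\lm(t)$. Hence a term diverges if it has a
reduction with infinitely many weak-head steps.
\end{lemma}

\begin{proof}
By induction on $\lm(t)$, assumed finite. It suffices to treat one step. The
claim is clear if $t\in\Res$ or if the step is leftmost. Otherwise $t$ and $t'$
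have their leftmost redexes at the same occurrence, by (F1). Contracting them
gives $t_1$ and $t_1'$ with $t_1\reds t_1'$, so
$\lm(t')\le1+\lm(t_1')\le1+\lm(t_1)=\lm(t)$. For the last claim, take $\Res$ to
be the weak-head normal forms: each weak-head step decreases $\lm$. \qed
\end{proof}

A leftmost step may increase the distance, but only by a factor that can be
read off the term.

\begin{lemma}\label{lem:safe}
If $0<\dist(t)<\infty$ and $t\red t'$ is leftmost, then
$\dist(t')\le|t|\cdot(\dist(t)-1)$.
\end{lemma}

\begin{proof}
Write $t=\plug{C}{(\lambda x.s)\,u}$ and $t'=\plug{C}{s\{x/u\}}$. By (F1), a
shortest reduction of $t$ begins with $n_1$ steps inside $s$, $n_2$ steps
inside $u$ and $n_3$ steps disjoint from the redex, in some order. This leads
to $\ctx C'\langle(\lambda x.s')\,u'\rangle$, and the next step yields
$\ctx C'\langle s'\{x/u'\}\rangle$. We reach the same term from $t'$ by
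reducing each of the at most $|t|$ copies of $u$ to $u'$, and then replaying
the other $n_1+n_3$ steps. The rest of the reduction is unchanged. \qed
\end{proof}

\subsection{Essential Subterms}

An occurrence of a closed application in a closed term is \defn{essential} if
replacing it by $\Omega$ gives a divergent term.

\begin{lemma}\label{lem:sum}
If a closed term $t$ has pairwise disjoint essential occurrences of
$u_1,\dots,u_m$, then $\val(t)\ge\val(u_1)+\dots+\val(u_m)$.
\end{lemma}

\begin{proof}
Fix a reduction from $t$ to an abstraction, and call the occurrence of $u_i$ a
\emph{box} of colour $i$. A step inside a box, possibly at its root, changes
its content. If the content becomes an abstraction, the box \emph{opens} and
ceases to be a box. Boxes are thus closed applications. A step outside all
boxes can therefore only move, copy or erase them whole, and they stay pairwise
disjoint.

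If no box of colour $i$ opens, replace all of them by $\Omega$ and omit the
steps inside them. The resulting reduction ends in an abstraction, which
contradicts essentiality. So some box of colour $i$ opens, and at least
$\val(u_i)$ steps take place inside it and its ancestors. No step is counted
for two colours. \qed
\end{proof}

\section{Near-Optimal Needed Reduction}
\label{sec:optimal}

Fix any of the three sets $\Res$. A strategy $F$ \defn{has factor} $g$ if
$\len_F(t)\le g(\dist(t))\cdot\dist(t)$ whenever $\dist(t)$ is finite.

\subsection{Unbounded Factors are Achievable}

The strategy searches for a shortest reduction up to a depth determined by the
size of the term, and takes a leftmost step if it finds none. The search can
only fail on terms that are very small compared with their distance. There are
few such terms, and each of them does little harm.

\begin{theorem}\label{thm:upper}
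For every unbounded gauge $g$ there is a computable needed strategy with
factor~$g$.
\end{theorem}

\begin{proof}
Put $H(s)=s^{c(s)}$, let $m(s)$ be the least $m$ with $g(m)\ge H(s)$, and put
$B(s)=H(s)\cdot m(s)$. Define $F$ on $t\notin\Res$ as follows.
\begin{itemize}
\item If $\dist(t)\le B(|t|)$, select the leftmost of the redexes whose
contraction decreases $\dist$. We call $t$ \emph{informed}.
\item Otherwise select the leftmost redex. We call $t$ \emph{blind}.
\end{itemize}
Then $F$ is computable, and it is needed by Lem.~\ref{lem:shortening} and (F1).

Let $\dist(t_0)=n$ be finite, and let $t_0\red t_1\red\cdots$ be the reduction
chosen by $F$. By Lem.~\ref{lem:lm}, $\lm$ never increases along it, and it
decreases at each blind term. So there are finitely many blind terms, and the
reduction ends, since the other steps decrease $\dist$. Renaming all free
variables to $z$ does not change $\lm$. Hence, for every $s$, at most $c(s)$ of
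the blind terms have size at most~$s$.

Put $P_i=i+\dist(t_i)$, so that $P_0=n$ and the last $P_i$ is $\len_F(t_0)$. If
$t_i$ is informed then $P_{i+1}=P_i$. If it is blind then Lem.~\ref{lem:safe}
gives
\[
P_{i+1}\le i+1+|t_i|\cdot(\dist(t_i)-1)\le|t_i|\cdot P_i .
\]
If no term is blind we are done. Otherwise let $t_j$ be a blind term of maximal
size $s$. Then $P_i\le H(s)\cdot n$ for all $i$. In particular
\[
H(s)\cdot m(s)=B(s)<\dist(t_j)\le P_j\le H(s)\cdot n ,
\]
so $m(s)<n$ and $H(s)\le g(n)$. Thus $\len_F(t_0)\le g(n)\cdot n$. \qed
\end{proof}

When $g$ is a fixed iterate of the logarithm, $B$ is elementary recursive, and
so is the strategy.

\subsection{Bounded Factors are Not}

We build a term with two redexes, each of which duplicates a computation that
only the other can start. The computations are kept in normal form until they
are applied to $I$.

\begin{lemma}\label{lem:switch}
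From a program $p$ one can compute a closed normal abstraction $D_p$ such that:
\begin{enumerate}
\item if $p$ halts, then $D_p\,I\reds I$, and $D_p\,I$ reduces to no other
abstraction;
\item if $p$ does not halt, then $D_p\,I$ diverges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be a closed term that $\lambda$-defines the Boolean test ``$p$ halts
within $n$ steps'' on Church numerals. Put
$P=\Theta\,(\lambda f.\lambda n.J\,n\,I\,(f\,(\mathsf{succ}\,n)))\,\underline 0$.
If $p$ halts then $P\reds I$. Otherwise $P$ diverges, by Lem.~\ref{lem:lm}.

Obtain $P^z$ from $P$ by replacing every application $s\,u$ by $z\,s\,u$, with
$z$ fresh, and put $D_p=\lambda z.z\,P^z\,I$. This term is normal. Two
weak-head steps take $D_p\,I$ to $P'\,I$, where $P'=P^z\{z/I\}\reds P$. This
gives~(2). If $p$ halts then $P'\,y\reds y$ for a fresh $y$. By (F3), weak-head
reduction takes $P'\,y$ to $y$, and hence takes $D_p\,I$ to $I$. A second use
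of (F3) gives~(1). \qed
\end{proof}

For $k\ge1$ write $\chain{u}$ for $u\,(u\,(\cdots(u\,I)))$, with $k$ copies of
$u$. Given programs $p$ and $q$, put $D=D_p$, $E=D_q$ and
\[
U=\lambda f.\,f\,D\,\chain{f\,I},\qquad
V=\lambda y.\,(\lambda x.\lambda z.\,z\,I\,\chain{x})\,(y\,I)\,E,\qquad
t=U\,V .
\]
The term $t$ has exactly two redexes. The \emph{outer} one leads to $t_0$ and
the \emph{inner} one to $t_1$, where
\[
t_0=V\,D\,\chain{V\,I},\qquad
t_1=U\,V_1,\qquad
V_1=\lambda y.\,(\lambda z.\,z\,I\,\chain{y\,I})\,E .
\]

\begin{lemma}\label{lem:gadget}
Suppose that $p$ and $q$ halt. Put $a=\val(D\,I)$, $b=\val(E\,I)$ and
$r=2k^2+7k+6$. Then:
\begin{enumerate}
\item $\dist(t)\le a+(k+1)b+r$ and $\dist(t)\le b+(k+1)a+r$;
\item $\val(t_0)\ge kb$ and $\val(t_1)\ge ka$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lem.~\ref{lem:switch}, $D\,I\red^a I$ and $E\,I\red^b I$. Therefore
\[
V\,D\red^{1+a}(\lambda x.\lambda z.\,z\,I\,\chain{x})\,I\,E
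\red^{2}E\,I\,\chain{I}\red^{b+k+1}I ,
\]
and likewise $V\,I\red^{b+k+5}I$. So $t$ reduces through $t_0$ to $I$ in
$a+(k+1)b+k^2+7k+6$ steps. On the other side,
$V_1\red^{b+2}V_2=\lambda y.\chain{y\,I}$, and we have
$V_2\,D\red^{ka+k+1}I$ and $V_2\,I\red^{2k+1}I$. So $t$ reduces through $t_1$
and $U\,V_2$ to $I$ in $b+ka+2k^2+3k+6$ steps.

(2) The $k$ copies of $V\,I$ in $t_0$ are essential, so
$\val(t_0)\ge k\cdot\val(V\,I)$ by Lem.~\ref{lem:sum}. Until the abstraction on
$z$ is consumed, every reduct of $V\,I$ has the form
\[
\plug{C}{(\lambda x.\lambda z.\,z\,I\,\chain{x})\,s\,E}
\quad\text{or}\quad
\plug{C}{(\lambda z.\,z\,I\,s)\,E},
\]
where $\ctx C$ is $\Box$ or $(\lambda y.\Box)\,I$. None of these is an
abstraction. The step that consumes $\lambda z$ gives $\plug{C}{E\,I\,s}$, in
which $E\,I$ is essential. Hence $\val(V\,I)\ge b$.

By Lem.~\ref{lem:switch}, every reduct of $V_1$ has the form
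$\lambda y.\plug{C}{\chain{y\,I}}$, where $\ctx C$ is
$(\lambda z.\,z\,I\,\Box)\,E$, or $\Box$, or $e\,\Box$ with $E\,I\reds e$. In
each case $\plug{C}{s}\reds s$ for closed $s$. A reduction from $t_1$ to an
abstraction must contract the root. This gives $V'\,D\,\chain{V'\,I}$ with
$V_1\reds V'$, and $V'\,D$ is essential there. A reduction from $V'\,D$ to an
abstraction must in turn contract the root, which gives some
$\plug{C}{\chain{D\,I}}$. Its $k$ copies of $D\,I$ are essential. So
$\val(t_1)\ge ka$ by Lem.~\ref{lem:sum}. \qed
\end{proof}

Let $\varphi_e$ be the $e$-th partial computable function. A set has
\defn{PA degree} if it computes a set that contains every $e$ with
$\varphi_e(e)=0$ and no $e$ with $\varphi_e(e)=1$. Such a set is not
computable, and it computes a member of every non-empty, computably bounded
$\Pi^0_1$ class~\cite{JS72,Soare16}.

\begin{theorem}\label{thm:lower}
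The following are equivalent for a set $X\subseteq\mathbb N$:
\begin{enumerate}
\item $X$ computes a strategy with a constant factor;
\item $X$ has PA degree;
\item $X$ computes a strategy with factor $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $F$ have constant factor $K$, and take $k=2K$. By the
recursion theorem we can compute from $e$ two programs $p$ and $q$ that know
both indices and behave as follows. Both begin by computing $\varphi_e(e)$.
\begin{itemize}
\item If the value is $0$, then $p$ halts. The program $q$ finds
$a=\val(D_p\,I)$ by search, and tests whether $\val(D_q\,I)\le(k+1)a+r$. It
loops if so, and halts if not.
\item If the value is $1$, the same happens with $p$ and $q$ exchanged.
\end{itemize}
Let $t$ be the term built from $p$ and $q$. It is computable from $e$ and is
not a result, whether or not $\varphi_e(e)$ is defined.

Suppose $\varphi_e(e)=0$. If the test succeeded, $q$ would loop and $D_q\,I$
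would diverge, which is absurd. So $q$ halts and $b>(k+1)a+r$. By
Lem.~\ref{lem:gadget}, $\dist(t)<2b$ and $\val(t_0)\ge2Kb$. Hence $F$ selects
the inner redex of $t$. Symmetrically, it selects the outer one if
$\varphi_e(e)=1$. Thus $F$ computes a separating set.

(2)$\Rightarrow$(3). A strategy has factor $1$ iff, for all $t$ and $n$, it
takes $t$ to a term at distance $n$ whenever $\dist(t)=n+1$. These strategies
form a non-empty, computably bounded $\Pi^0_1$ class.

(3)$\Rightarrow$(1) is immediate. \qed
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give our first main
result.

\begin{theorem}\label{thm:exact}
For each of the three notions of result and each gauge $g$, the following are
equivalent: $g$ is unbounded; some computable strategy has factor~$g$; some
computable needed strategy has factor~$g$.
\end{theorem}

\section{Call-by-Need without Sharing}
\label{sec:need}

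A step is \defn{weak} if it is not under an abstraction. For closed $t$, let
$\wk(t)$ be the least length of a weak reduction from $t$ to an abstraction. We
first compare $\wk$ with $\need$, and then approach $\wk$ computably.

\subsection{Counting Call-by-Need Steps}

Clairvoyant evaluation~\cite{HH19} either evaluates an argument at once or
discards it. We give a version for our calculus. Call a term \defn{ground} if
it has no free variable other than $\bot$. On ground terms, possibly with
explicit substitutions, define $t\Downarrow_n v$ by
\[
\frac{}{v\Downarrow_0 v}
\qquad
\frac{t\Downarrow_a\lambda x.s\quad u\Rightarrow_b o\quad
      s\{x/o\}\Downarrow_c v}{t\,u\Downarrow_{a+b+c+1}v}
\qquad
\frac{u\Rightarrow_b o\quad s\{x/o\}\Downarrow_c v}
     {s\es{x}{u}\Downarrow_{b+c}v}
\]
Here $u\Rightarrow_b o$ holds if $u\Downarrow_b o$. It also holds with $b=0$
and $o=\bot$ if $u$ is not an abstraction, and we then say that $u$ is
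\emph{skipped}.

\begin{lemma}\label{lem:clair}
Let $t$ be a closed, convergent pure term. Then $\need(t)$ is the least $n$
such that $t\Downarrow_n v$ for some $v$, and $\wk(t)\le\need(t)$.
\end{lemma}

\begin{proof}
Let $\sigma$ range over substitutions of $\bot$ or ground abstractions for the
free variables at hand. Induction on $\ctx N$ shows that
\begin{equation}\label{eq:demand}
\wplug{N}{x}\sigma \text{ has no derivation if } \sigma(x)=\bot .
\end{equation}
In the case $\ctx N=\ctx N'\langle\!\langle y\rangle\!\rangle\es{y}{\ctx M}$,
the argument has no derivation by the hypothesis for $\ctx M$. So it is
skipped, and the hypothesis for $\ctx N'$ applies.

Let $s$ evaluate to $s'$ in one step. Put $\delta=1$ for a $\mathtt{dB}$ step
and $\delta=0$ for an $\mathtt{lsv}$ step. We claim that, for all $\sigma$,
\begin{equation}\label{eq:inv}
s\sigma\Downarrow_n v \quad\text{iff}\quad
n\ge\delta\text{ and }s'\sigma\Downarrow_{n-\delta}v .
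\end{equation}
For a $\mathtt{dB}$ step at the root, this follows by induction on $\ctx L$.
Consider an $\mathtt{lsv}$ step at the root, from
$\wplug{N}{x}\es{x}{\plug{L}{v_0}}$. By~\eqref{eq:demand} the argument
$\plug{L}{v_0}$ is not skipped. On both sides, a derivation therefore evaluates
or skips the arguments in $\ctx L$, extending $\sigma$ to some $\tau$, and then
evaluates $\wplug{N}{v_0}\tau\{x/v_0\tau\}$. The claim passes to $\ctx N\,u$
and $\ctx N\es{x}{u}$ directly from the rules. It passes to
$\wplug{N}{x}\es{x}{\ctx M}$ because, by~\eqref{eq:demand}, the argument is
skipped on neither side.

Every closed answer has a derivation of cost $0$, which skips whatever it can.
So~\eqref{eq:inv} gives the first assertion.

Finally, let $t'\preceq t$ with $t$ closed and pure, and let
$t'\Downarrow_n v$. By induction on the derivation, $t$ reduces in $n$ weak
steps to an abstraction $v'$ with $v\preceq v'$. A skipped argument is simply
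substituted unevaluated. Taking $t'=t$ gives $\wk(t)\le\need(t)$. \qed
\end{proof}

\subsection{An Additive Bound}

In the weak setting, the leftmost steps of Thm.~\ref{thm:upper} can be replaced
by steps that lose nothing.

\begin{lemma}\label{lem:harmless}
Let $t$ be closed, and let $t\red t'$ contract a weak redex
$R=(\lambda x.s)\,u$ such that $u$ is an abstraction or diverges. Then
$\wk(t')\le\wk(t)$.
\end{lemma}

\begin{proof}
Take a shortest weak reduction from $t$ to an abstraction. We may assume that
no step occurs inside a copy of $u$. This is automatic if $u$ is an
abstraction. If $u$ diverges, its copies are boxes that never open, as in
Lem.~\ref{lem:sum}, and the steps inside them can be omitted.

The residuals of $R$ are then disjoint, unaltered copies of the closed term
$R$. Replace them throughout by the contractum of $R$. A step contracting a
residual disappears, and every other step remains a single weak step. This
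gives a reduction from $t'$ to an abstraction that is no longer than the
original. \qed
\end{proof}

Call a closed term $u$ \defn{$n$-looping} if some reduction from $u$ to $u$
contains a weak-head step and passes only through terms of size at most $n$.
This is decidable, and it implies that $u$ diverges by Lem.~\ref{lem:lm}.

A closed application has the form $(\lambda x.s)\,u\,u_1\cdots u_m$. Its
\defn{$n$-default redex} is its weak-head redex if $u$ is an abstraction or is
$n$-looping, and is the $n$-default redex of $u$ otherwise. The \emph{depth} of
this redex is the number of recursive calls. A \defn{default step} from $t$
contracts the $|t|$-default redex. Such a step is weak, and it does not
increase $\wk$ by Lem.~\ref{lem:harmless}.

\begin{lemma}\label{lem:nocycle}
No convergent closed term lies on a cycle of default steps.
\end{lemma}

\begin{proof}
Consider such a cycle. Let $j$ be the least depth of its steps, and $n$ the
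greatest size of its terms. If $j=0$, the cycle contains a weak-head step, so
its terms diverge.

Suppose $j>0$. A step of positive depth leaves the weak-head redex at its
occurrence. Applying this at each of the first $j$ levels, we see that $j$
recursive calls lead to the same occurrence in all terms of the cycle, and that
all steps take place inside it. The subterms at this occurrence form a cycle
containing a weak-head step, so they are all $n$-looping. The default step from
a term of size $n$ then has depth less than $j$, a contradiction. \qed
\end{proof}

\begin{theorem}\label{thm:additive}
For every unbounded gauge $g$ there is a computable strategy $F$ for weak-head
normal forms such that, for every closed convergent $t$,
\[
\len_F(t)\le\wk(t)+g(\wk(t))\le\need(t)+g(\need(t)).
\]
\end{theorem}

\begin{proof}
Let $B(s)$ be the least $m$ with $g(m)\ge c(s)$. On a closed application $t$
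with $\wk(t)\le B(|t|)$, let $F$ select the leftmost of the weak redexes whose
contraction decreases $\wk$. Call the other closed applications \emph{blind},
and let $F$ take a default step on them. On open terms $F$ selects the leftmost
redex.

Let $\wk(t)=n$. Along the reduction chosen by $F$, the value of $\wk$ never
increases, so at most $n$ steps start from terms that are not blind. The blind
terms of the reduction are pairwise distinct. Indeed, $\wk$ would be constant
on a cycle, so the cycle would consist of default steps, against
Lem.~\ref{lem:nocycle}.

A blind term of size $s$ satisfies $B(s)<n$, and hence $c(s)\le g(n)$. The
sizes of blind terms are therefore bounded, and for the largest one, $s$, there
are at most $c(s)\le g(n)$ blind terms. This proves the first inequality. The
second follows from Lem.~\ref{lem:clair}. \qed
\end{proof}

\section{Streams}
\label{sec:streams}

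The strategies above plan for a single result. We now observe a term
repeatedly, by supplying one argument at a time. A \defn{session} of a closed
term $t$ is an infinite sequence of reductions
\[
t\reds v_0,\qquad v_0\,I\reds v_1,\qquad v_1\,I\reds v_2,\qquad\dots
\]
in which every $v_k$ is an abstraction. Redexes may be contracted anywhere, and
need not be chosen computably. We write $\tau_k$ for the total number of steps
up to $v_k$. The corresponding cost by need is $\need(t\,I^k)$, since the
evaluation of $t\,I^{k+1}$ begins with that of $t\,I^k$.

\subsection{A Stream that Merges with Itself}

Write $\cell(s)$ for $\lambda p.\,p\,s$, so that $\cell(s)\,I\red^2 s$. Put
\[
\begin{array}{l}
\cons=\lambda y.\lambda p.\,p\,y,\qquad
W=\lambda w.\lambda a.\lambda b.\,
   a\,(\lambda a'.\,b\,(\lambda b'.\,\cons\,(w\,w\,a'\,b'))),\\[3pt]
Z=W\,W,\qquad
\dup=\lambda x.\,\cons\,(Z\,x\,x),\qquad
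G=\Theta\,\dup .
\end{array}
\]
The term $Z$ merges two streams cell by cell, and $G$ is a cell followed by the
merge of $G$ with itself:
\begin{equation}\label{eq:zip}
Z\,\cell(a)\,\cell(b)=_\beta\cell(Z\,a\,b),\qquad
G=_\beta\cons\,(Z\,G\,G)=_\beta\cell(Z\,G\,G).
\end{equation}
By induction, for every $m$ the term $G$ is convertible with a closed term of
the form $\cell^m(u)$. In particular every $G\,I^k$ converges.

\begin{lemma}\label{lem:cheap}
$\need(G\,I^k)\le4(k+1)^2+2k$.
\end{lemma}

\begin{proof}
Put $o_m=\cell^m(\bot)$. We show by induction on $m$ that
$Z\,o_m\,o_m\Rightarrow_{8m}o_m$ and $G\Rightarrow_{4m^2}o_m$. For $m=0$ both
terms are skipped.

The evaluation of $Z\,o_{m+1}\,o_{m+1}$ costs $3$ to pass the arguments, $2$ to
open each of the two cells, $8m$ for $Z\,o_m\,o_m$, and $1$ for $\cons$. The
total is $8(m+1)$. The evaluation of $G$ costs $2$ to reach $\dup\,G$, then
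$4m^2+1$ to evaluate and pass the argument, and then $8m+1$ for
$\cons\,(Z\,o_m\,o_m)$. The total is $4(m+1)^2$.

So $G\Downarrow_{4(k+1)^2}o_{k+1}$, and each of the $k$ arguments $I$ adds $2$.
We conclude by Lem.~\ref{lem:clair}. \qed
\end{proof}

\subsection{Every Session is Slow}

Without sharing, producing a cell duplicates the rest of the stream, evaluated
or not. We show that the unevaluated parts always form the leaves of a full
binary tree. A \defn{tree} is a term of the grammar
\[
T ::= y \mid \cons\,(Z\,T\,T)
\]
whose free variables, called \defn{leaves}, are pairwise distinct. The
\defn{depth} of a leaf is the number of binary nodes above it. If $T$ has $n_h$
leaves of depth $h$, then
\begin{equation}\label{eq:kraft}
\textstyle\sum_h n_h\,2^{-h}=1 .
\end{equation}

\begin{lemma}\label{lem:linear}
If $T\,I^k\reds C$, then each leaf of $T$ occurs exactly once in $C$.
\end{lemma}

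\begin{proof}
The only reducts of $W$ are $W$ and the normal form $W'$ obtained by
contracting the redex headed by $\cons$. Regard the four terms $W_1\,W_2$ with
$W_1,W_2\in\{W,W'\}$ as constants. Then $T\,I^k$ is linear: every abstraction
binds exactly one occurrence. A step inside a constant turns it into a constant
or into a closed linear term over the constants. Every other step is a linear
$\beta$-step. Both kinds preserve linearity and the number of occurrences of
each free variable. \qed
\end{proof}

We define two classes of closed terms by mutual induction.
\begin{itemize}
\item A \defn{seed} is a term $\Theta'\,d$ or $d\,s$, where
$\Theta\reds\Theta'$, $\dup\reds d$, and $s$ is a $0$-form.
\item A \defn{$k$-form} is a term $C\{y_1/s_1,\dots,y_n/s_n\}$, where
$T\,I^k\reds C$ for a tree $T$ with leaves $y_1,\dots,y_n$, and the $s_i$ are
seeds.
\end{itemize}
Seeds are applications, every seed is a $0$-form, and $G$ is a seed. If $s$ is
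a $k$-form then $s\,I$ is a $(k+1)$-form. By~\eqref{eq:zip} and induction, all
seeds and $0$-forms are convertible with $G$.

\begin{lemma}\label{lem:forms}
Every reduct of a $k$-form is a $k$-form.
\end{lemma}

\begin{proof}
We show by induction on the definition that one step takes a seed to a
$0$-form, and a $k$-form to a $k$-form.

Consider a $k$-form as above. Since seeds are not abstractions, a redex outside
the seeds is a redex of $C$, and we keep the same tree. By
Lem.~\ref{lem:linear}, a step inside a seed takes place in the only occurrence
of some $s_i$. By the induction hypothesis it yields a $0$-form, whose tree we
graft at $y_i$.

Consider a seed. A step below the root yields a seed, by the induction
hypothesis in the case of a step inside $s$. Two cases remain.
\begin{itemize}
\item The root of $\Theta'\,d$ is contracted. By induction on reductions, a
reduct of $\Theta$ is either $\Theta$ or $\lambda f.\,f^m(\Theta''\,f)$, with
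$m\ge1$ and $\Theta\reds\Theta''$. So the contractum is $d^m(\Theta''\,d)$,
which is a seed.
\item The root of $d\,s$ is contracted. Identifying free variables does not
affect reduction, so $d=\lambda x.\,B\{y_0/x,y_1/x\}$ for some reduct $B$ of
$\cons\,(Z\,y_0\,y_1)$. The contractum is $B\{y_0/s,y_1/s\}$. It is a $0$-form
with tree $\cons\,(Z\,T\,T')$, where $T$ and $T'$ are disjointly renamed copies
of the tree of $s$. \qed
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:depth}
Let $y$ be a leaf of depth $h$ in $T$. Obtain $T^y$ by substituting $\Omega$
for $y$ and seeds for the other leaves. Then $T^y\,I^j$ diverges for all
$j\ge h$.
\end{lemma}

\begin{proof}
It suffices to show that $T^y=_\beta\cell^h(u)$ for some divergent $u$. This is
clear for $h=0$. Suppose that it holds for the immediate subtree containing
$y$, with depth $h$ and term $u$. The other subtree is convertible with $G$,
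and hence with some $\cell^h(\cell(u'))$. By~\eqref{eq:zip}, $T^y$ is
convertible with
\[
\cell^{h+1}(Z\,u\,\cell(u'))
\quad\text{or}\quad
\cell^{h+1}(Z\,\cell(u')\,u).
\]
In both cases the inner term reduces to $u$ applied to an argument, so it
diverges. \qed
\end{proof}

\begin{theorem}\label{thm:stream}
The term $G$ satisfies $\need(G\,I^k)=O(k^2)$, whereas every session of $G$
satisfies
\[
\textstyle\sum_k \tau_k\,2^{-k}=\infty .
\]
In particular $\tau_k\ge2^k/k^2$ for infinitely many $k$.
\end{theorem}

\begin{proof}
The first claim is Lem.~\ref{lem:cheap}. Fix a session and an index $k$. By
Lem.~\ref{lem:forms}, $v_k$ is a $k$-form $C\{y_1/s_1,\dots,y_n/s_n\}$ with
some tree $T$. Since $v_k$ is an abstraction and seeds are not, $C$ is an
abstraction. Replacing $s_i$ by $\Omega$ in $v_k$ thus gives an abstraction
convertible with $T^{y_i}\,I^k$. By Lem.~\ref{lem:depth}, every leaf of $T$ has
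depth greater than $k$.

Let $h>k$, and let $n_h$ be the number of leaves of depth $h$. By
Lem.~\ref{lem:linear} and~\ref{lem:depth}, the seeds at these leaves are $n_h$
disjoint essential subterms of $v_k\,I^{h-k}$. Each of them needs at least one
step to become an abstraction. The session provides a reduction from
$v_k\,I^{h-k}$ to $v_h$ of length $\tau_h-\tau_k$. So $\tau_h\ge n_h$ by
Lem.~\ref{lem:sum}, and~\eqref{eq:kraft} gives
\[
\textstyle\sum_{h>k}\tau_h\,2^{-h}\ \ge\ \sum_{h>k}n_h\,2^{-h}\ =\ 1 .
\]
As this holds for every $k$, the series diverges. The last claim follows
because $\sum_k1/k^2$ converges. \qed
\end{proof}

\subsection{Grammars of Evaluation Contexts}

Theorem~\ref{thm:stream} also constrains strategies on terminating programs. If
$s$ is a closed application, all redexes of $s\,I^j$ lie in $s$. Call a
strategy for weak-head normal forms \defn{periodic} if there is $N\ge1$ such
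that, for all such $s$ and all $j\ge N$, it selects the same redex of $s$ in
$s\,I^j$ and in $s\,I^{j+N}$.

A strategy is \defn{regular} if a finite tree automaton recognises the syntax
trees in which the selected redex is marked. This covers every strategy given
by finitely many productions for contexts and for auxiliary classes of terms,
such as values or neutral terms. Regular strategies are periodic. Indeed, take
a deterministic bottom-up automaton. The context $\Box\,I$ acts on its states
by a function $f$, and we may take any $N\ge1$ with $f^{2N}=f^N$.

\begin{corollary}\label{cor:grammar}
For every periodic strategy $F$, and so for every regular one, there is
$\varepsilon>0$ such that $\len_F(G\,I^k)\ge\varepsilon\,2^k/k^2$ for
infinitely many $k$, although $\need(G\,I^k)=O(k^2)$.
\end{corollary}

\begin{proof}
Build a session of $G$ in rounds. In round $i\ge0$, while the current term $s$
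is not an abstraction, contract the redex that $F$ selects in $s\,I^j$ for
$j\ge N$ and $j\equiv-i\pmod N$. If $k$ is a multiple of $N$ and $k\ge h+N$,
then the reduction of $G\,I^k$ by $F$ begins with rounds $0,\dots,h$.

If some round does not end, $\len_F(G\,I^k)$ is infinite for all large
multiples $k$ of $N$. Otherwise Thm.~\ref{thm:stream} gives infinitely many $h$
with $\tau_h\ge2^h/h^2$. For each of them, the least such $k$ is less than
$h+2N$, so $\len_F(G\,I^k)\ge\tau_h\ge2^{k-2N}/k^2$. \qed
\end{proof}

\section{Conclusion}

The observational equivalence of~\cite{KRV18} has two quantitative
counterparts. When a single result is requested, the undecidability of
neededness and of optimality costs an unbounded factor in the number of steps,
but one that can be made to grow as slowly as we please. Sharing is then worth
at most an equally small additive term. When results are requested one after
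another, call-by-need can be quadratic where every $\beta$-reduction is
infinitely often exponential. The obstacle in that case is not computability:
no order of the steps is good for all prefixes at once. Calculi that express
call-by-need therefore have to extend the syntax, as in~\cite{ABM14}, or change
the contraction rule, as in~\cite{CF12}, if they are to use regular evaluation
contexts.

Two questions remain open. The strategy of Thm.~\ref{thm:additive} is not
feasible, and Cor.~\ref{cor:grammar} excludes only periodic ones. We do not
know whether a strategy computable in time polynomial in the size of the
current term can stay within a polynomial of call-by-need. Also,
Thm.~\ref{thm:stream} separates a cost $n$ by need from $2^{\Omega(\sqrt n)}$
steps without sharing, and we have not determined whether this can be raised to
$2^{\Omega(n)}$.

\end{document}
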